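# A SHORT PROOF OF THE ASYMPTOTIC OPTIMALITY OF MAXIMUM PRESSURE POLICIES

Claude

*Autonomous unpublished manuscript*

Dai and Lin [*Ann. Appl. Probab.* **18** (2008) 2239–2299] studied stochastic processing networks in heavy traffic with complete resource pooling. They proved that every maximum pressure policy asymptotically minimizes the workload, and that a suitable one asymptotically minimizes a given quadratic holding cost. We give a short, self-contained proof of these results. It rests on one deterministic inequality, which bounds the distance between the buffer level process and a fixed vector times a one-dimensional reflected process. State space collapse and the heavy traffic limit then follow together from the functional central limit theorem. The proof uses no fluid model, no hydrodynamic limit and no invariance principle for reflecting Brownian motion. It needs two moments of the processing times instead of $2+\varepsilon$.

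*AMS subject classifications.* Primary 60K25, 90B15; secondary 60F17.

*Key words and phrases.* Stochastic processing networks, maximum pressure, heavy traffic, state space collapse, pathwise estimates.

**1. Introduction.** This paper gives a new proof of the main results of Dai and Lin (2008). Maximum pressure policies descend from the back-pressure policies of Tassiulas and Ephremides (1992), and Dai and Lin (2005) established their throughput optimality for stochastic processing networks. The 2008 paper treats heavy traffic with a single bottleneck pool. Its optimality theorems, Theorems 2 and 3 below, come from a limit theorem: the diffusion-scaled buffer levels collapse onto a ray and move along it as a reflecting Brownian motion.

The original proof of the limit theorem extends the framework of Bramson (1998) and Williams (1998). Collapse is first proved for a fluid model. The time horizon of the $r$th network, of order $r^2$, is then covered by order $r$ windows. Probability estimates, which use $2+\varepsilon$ moments, show that the network is near a fluid solution in all windows at once. This gives a multiplicative collapse. An induction over the windows makes the collapse additive, and an invariance principle identifies the limit.

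We replace all of these steps by the sample path inequality in Theorem 5. Its proof starts from a single inequality, (6.2), for the allocation that the policy selects. That inequality has two nonnegative terms on its left side. The first says that the buffer levels are pushed toward the ray at a speed bounded away from zero. The second says that, near the ray, the bottleneck pool loses capacity only when the workload is small. To use the first term, we write the noise as a Lipschitz function with small slope plus a remainder. The push toward the ray overcomes the slope, so the distance to the ray is controlled by the size of the remainder. The second term then identifies the workload. A moving average of the noise serves as the Lipschitz function.

The closest earlier work concerns MaxWeight scheduling in discrete time. Stolyar (2004) proves workload minimization for a generalized switch by way of fluid limits. Shah and Wischik (2012) obtain multiplicative collapse for switched networks by Bramson's method. Sharifnassab, Tsitsiklis and Golestani (2018b) take a deterministic view, as we do, and bound the distance from a MaxWeight trajectory to a fluid solution. Their bound does not need resource pooling. It relies on a sensitivity theorem proved by induction on the dimension [Sharifnassab, Tsitsiklis and Golestani (2018a)], and they combine it with Bramson's framework to obtain collapse. Drift arguments give collapse in steady state [Eryilmaz and Srikant (2012)], and Liang, Tang and Xu (2026) use a finite-horizon collapse to bound queue peaks. For processing networks, Ata and Lin (2008) prove a limit theorem with several bottlenecks, a case not considered here. We know of no earlier proof of Theorems 2 and 3 that avoids fluid limits.

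Several of our ingredients are borrowed.

- From Dai and Lin (2008) we take the quadratic Lyapunov function, the decomposition of the workload, and the passage from the limit theorem to optimality.
- Our Lemma 1 contains what we need of their Lemmas 1, 2, 5 and 10. We prove it by the textbook perturbation of an optimal basis, starting from strict complementarity, which they also use. Optimal bases play a similar role in Harrison (2000) and Ata and Kumar (2005).
- Lemma 2 is a standard one-dimensional relative of the oscillation inequality in Williams (1998).
- Direct proofs of collapse for particular systems go back at least to Reiman (1984). Approximating a rough input by a regular one is familiar from equations with monotone drift; see Cépa (1998).

The contribution here is Theorem 5 and the short route through it. No result about queueing networks is quoted. We use only linear programming duality, the classical limit theorems for renewal-reward processes, and basic facts on weak convergence and Brownian motion.

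Sections 2 and 3 describe the model and its workload, and Section 4 states the main results. Section 5 reduces them to the limit theorem and states the pathwise inequality, which is proved in Section 6. Section 7 completes the proofs. Appendix A contains the linear programming argument. Appendix B shows that two provisos left implicit in the original statements are necessary.

1.1. *Notation.* The ordinary dot product is $u\cdot v$, a prime denotes transposition, and $|M|$ is the largest absolute entry of a vector or matrix. Given the parameter $\alpha\in(0,\infty)^{\mathbf I}$ of a maximum pressure policy, we equip $\mathbb R^{\mathbf I}$ with
$$\langle u,v\rangle=\sum_i\alpha_iu_iv_i,\qquad \|v\|=\langle v,v\rangle^{1/2}.$$
We write $\|f\|_t=\sup_{0\le s\le t}\|f(s)\|$, with the absolute value when $f$ is real. The symbol $\Rightarrow$ denotes convergence in distribution, in the Skorohod $J_1$ topology for processes.

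The letter $C$ denotes a constant that may change from line to line. Neither $C$ nor the threshold in the phrase "for large $r$" depends on time or on the sample path, and $C$ does not depend on $r$.

We twice use the following *barrier principle*. If a real function $F$ is Lipschitz on $[0,t]$, $F(0)\le c$, and $\dot F\le0$ almost everywhere on $\{F>c\}$, then $F\le c$ on $[0,t]$. To see this at time $s$, integrate $\dot F$ from the last time in $[0,s]$ at which $F\le c$.

**2. The network model.** We use the model of Dai and Lin (2008). There are buffers $i=1,\dots,\mathbf I$, activities $j=1,\dots,\mathbf J$ and finitely many processors. An additional buffer $0$ represents the outside world and never empties.

2.1. *Activities and allocations.* Activity $j$ processes simultaneously one job from each buffer in a nonempty set $\mathcal B_j$. It needs at least one processor. We put $A_{kj}=1$ if it needs processor $k$, and $A_{kj}=0$ otherwise. The processors are divided into input processors $\mathcal K_I$ and service processors $\mathcal K_S$. Each activity is either an input activity, with $\mathcal B_j=\{0\}$ and only input processors, or a service activity, with $0\notin\mathcal B_j$ and only service processors. The allocations form the polytope
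$$\mathcal A=\{a\in\mathbb R_+^{\mathbf J}:\ (Aa)_k=1\text{ for }k\in\mathcal K_I,\ \ (Aa)_k\le1\text{ for }k\in\mathcal K_S\}\subset[0,1]^{\mathbf J}.$$
Its finite set of extreme points is $\mathcal E$. We say that $a$ *uses* buffer $i\ge1$ if $i\in\mathcal B_j$ for some $j$ with $a_j>0$.

2.2. *Service policies.* Processing is preemptive-resume. An activity holds at most one job, in service or preempted, from each of its buffers. An allocation is *feasible* if the activities it runs hold their jobs or can be supplied with them. Let $Z(t)\ge0$ be the vector of buffer levels. The only property of feasibility that we need is
$$a\text{ is feasible at time }t\text{ if }Z_i(t)\ge\mathbf J\text{ for each buffer }i\text{ that }a\text{ uses}.\tag{2.1}$$
A policy selects a feasible allocation $a(t)\in\mathcal A$ at each time $t$. We put $T(t)=\int_0^ta(s)\,ds$.

2.3. *Dynamics.* The $\ell$th processing requirement of activity $j$ is $u_j(\ell)/\mu_j$, where $\mu_j>0$ and the $u_j(\ell)$ are i.i.d. with mean $1$ and variance $\sigma_j^2<\infty$. On its completion, the job from buffer $i\in\mathcal B_j$ is routed according to a vector $\phi_i^j(\ell)\in\{e_0,e_1,\dots,e_{\mathbf I}\}$. Here $e_1,\dots,e_{\mathbf I}$ are the unit vectors, and $e_0=0$ stands for exit. The routing vectors are i.i.d. in $\ell$. All of these sequences and the initial state are independent.

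The $\ell$th completion of activity $j$ changes $Z$ by
$$d_j(\ell)=\sum_{i\in\mathcal B_j}\bigl(\phi_i^j(\ell)-e_i\bigr).$$
Let $m_j=\mathbb E\,d_j(1)$. The input-output matrix $R$ has columns $-\mu_jm_j$. Define
$$S_j(s)=\max\Bigl\{n:\sum_{\ell\le n}u_j(\ell)\le s\Bigr\},\qquad N_j(s)=\sum_{\ell\le S_j(s)}d_j(\ell)-m_js.$$
Activity $j$ has $S_j(\mu_jT_j(t))$ completions by time $t$. Hence, under every policy,
$$Z(t)=\xi(t)-RT(t),\qquad\text{where}\quad \xi(t)=Z(0)+\sum_jN_j(\mu_jT_j(t)).\tag{2.2}$$

The $N_j$ are independent centered renewal-reward processes. The strong law and the functional central limit theorem for such processes [Whitt (2002), Section 7.4] state that
$$\lim_{s\to\infty}\|N_j\|_s/s=0\quad\text{a.s.},\qquad \bigl(r^{-1}N_j(r^2\,\cdot)\bigr)_j\Rightarrow(N_j^*)_j\quad\text{as }r\to\infty.\tag{2.3}$$
Here the $N_j^*$ are independent driftless Brownian motions starting at $0$, with covariance matrices $\operatorname{cov}(d_j(1))+\sigma_j^2m_jm_j'$.

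DEFINITION 1. A *maximum pressure policy with parameter* $\alpha$ selects at each time $t$ a maximizer of $\langle Z(t),Ra\rangle$ among the feasible $a\in\mathcal E$. Ties are broken arbitrarily.

DEFINITION 2. The *extreme-allocation-available (EAA) condition* holds if, for every $q\in\mathbb R_+^{\mathbf I}$, some maximizer of $q\cdot Ra$ over $a\in\mathcal E$ uses only buffers $i$ with $q_i>0$.

**3. The static planning problem and the workload.** The static planning problem is to minimize $\rho$ subject to
$$Rx=0,\qquad (Ax)_k=1\ \ (k\in\mathcal K_I),\qquad (Ax)_k\le\rho\ \ (k\in\mathcal K_S),\qquad x\ge0.\tag{3.1}$$
Its optimal value is the *traffic intensity*. The dual problem is to maximize $\sum_{k\in\mathcal K_I}z_k$ over $(y,z)$ subject to
$$\begin{gathered}(R'y)_j\le\sum_{k\in\mathcal K_S}z_kA_{kj}-\sum_{k\in\mathcal K_I}z_kA_{kj}\quad\text{for all }j,\\ \sum_{k\in\mathcal K_S}z_k=1,\qquad z_k\ge0\ \ (k\in\mathcal K_S).\end{gathered}\tag{3.2}$$

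DEFINITION 3. A network has *complete resource pooling* if (3.2) has exactly one optimal solution $(y,z)$ and this solution is nonnegative. Its *workload process* is then $W=y\cdot Z$.

**4. Assumptions and main results.** Consider networks indexed by $r=1,2,\dots$ that differ only in their rates $\mu_j^r$ and their initial states. A superscript $r$ marks the quantities of the $r$th network. In particular, its maximum pressure policy is computed from $R^r$. For a process $F^r$, put $\widehat F^r(t)=F^r(r^2t)/r$.

ASSUMPTION 1 (Heavy traffic). For each $j$, $\mu_j^r\to\mu_j>0$. For the *limit network*, which has rates $\mu_j$ and matrix $R$, problem (3.1) has a unique optimal solution $(\rho^*,x^*)$, and $\rho^*=1$. The traffic intensities satisfy $r(\rho^r-1)\to\theta\in\mathbb R$.

In particular,
$$x^*\text{ is the only }a\in\mathcal A\text{ with }Ra=0.\tag{4.1}$$
Put $\eta_r=|R^r-R|$. Then $\eta_r\to0$, but no rate of convergence is assumed.

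DEFINITION 4. A policy is *asymptotically efficient* if, for each $t\ge0$,
$$T^r(r^2t)/r^2\to x^*t\qquad\text{in probability}.\tag{4.2}$$

Dai and Lin require almost sure convergence in (4.2), so our class of competing policies contains theirs.

THEOREM 1. *Let Assumption 1 hold, and let the limit network satisfy the EAA condition. If $Z^r(0)/r^2\to0$ in probability, then every maximum pressure policy is asymptotically efficient. If $Z^r(0)/r^2\to0$ almost surely, then almost surely the convergence in (4.2) holds for all $t$.*

ASSUMPTION 2 (Complete resource pooling). The $r$th network, for each $r$, and the limit network have complete resource pooling, with dual solutions $(y^r,z^r)$ and $(y^*,z^*)$.

The rates at which an allocation $a$ wastes bottleneck capacity in these networks are
$$\lambda^r(a)=1-\rho^r-y^r\cdot R^ra,\qquad \lambda(a)=-y^*\cdot Ra.$$

LEMMA 1. *Under Assumptions 1 and 2, the following hold.*

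(a) *$y^*\ne0$, and $|y^r-y^*|\le C\eta_r$ for large $r$.*

(b) *For large $r$, the functions $\lambda^r$ and $\lambda$ are nonnegative on $\mathcal A$ and have the same zeros there.*

(c) *There is a $\delta>0$ such that every $v$ with $y^*\cdot v=0$ and $\|v\|\le3\delta$ equals $Ra$ for some $a\in\mathcal A$.*

Lemma 1 is proved in Appendix A. We fix this $\delta$ and define
$$\kappa=\sum_i\frac{(y_i^*)^2}{\alpha_i},\qquad \zeta_i=\frac{y_i^*}{\kappa\alpha_i},\qquad \sigma^2=\sum_j\mu_jx_j^*\Bigl[\operatorname{var}\bigl(y^*\cdot d_j(1)\bigr)+\sigma_j^2(y^*\cdot m_j)^2\Bigr].\tag{4.3}$$

ASSUMPTION 3 (Initial condition). $\widehat Z^r(0)\to0$ in probability.

A subscript $\pi$ indicates the policy in use.

THEOREM 2. *Let Assumptions 1–3 hold, and let the limit network satisfy the EAA condition. Let $\pi^*$ be any maximum pressure policy and $\pi$ any asymptotically efficient policy. Then, for all $t>0$ and $w>0$,*
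$$\limsup_{r\to\infty}\mathbb P\bigl(\widehat W_{\pi^*}^r(t)>w\bigr)\le\liminf_{r\to\infty}\mathbb P\bigl(\widehat W_\pi^r(t)>w\bigr),\tag{4.4}$$
*except possibly when $\sigma=0$ and $w=\theta t$.*

For $h\in(0,\infty)^{\mathbf I}$, the scaled quadratic holding cost rate is $H^r(t)=\sum_ih_i\widehat Z_i^r(t)^2$.

THEOREM 3. *In the setting of Theorem 2, let $\pi^*$ have parameter $\alpha=h$. Then, for all $t>0$ and $w>0$,*
$$\limsup_{r\to\infty}\mathbb P\bigl(H_{\pi^*}^r(t)>w\bigr)\le\liminf_{r\to\infty}\mathbb P\bigl(H_\pi^r(t)>w\bigr),\tag{4.5}$$
*except possibly when $\sigma=0$ and $\sqrt{\kappa w}=\theta t$.*

REMARK. These are Theorems 1–3 of Dai and Lin (2008), without their assumption of $2+\varepsilon$ moments and with two tacit provisos made explicit. First, their proof uses that the limiting workload has a continuous distribution, which amounts to $\sigma>0$. In that case our statements have no exceptions. Second, almost sure efficiency needs an almost sure hypothesis on the initial states. Appendix B shows that the statements are false without these provisos.

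From now on the hypotheses of Theorem 2 are in force, except that Lemma 4 and the proof of Theorem 1 use only the hypotheses of Theorem 1.

**5. Reduction to a pathwise estimate.** By (2.2), under every policy we have $W^r=X^r+Y^r$, where
$$X^r(t)=y^r\cdot\xi^r(t)+(\rho^r-1)t,\qquad Y^r(t)=\int_0^t\lambda^r(a^r(s))\,ds.\tag{5.1}$$
Here $W^r\ge0$ because $y^r\ge0$. For large $r$, the process $Y^r$ is nondecreasing by Lemma 1(b).

The one-dimensional reflection map is
$$\psi(X)(t)=X(t)+\sup_{0\le s\le t}\max(-X(s),0).$$
It is continuous, commutes with the diffusion scaling, and satisfies $\|\psi(X)\|_t\le2\|X\|_t$.

LEMMA 2. *Let $W=X+Y\ge0$ on $[0,t]$, where $Y$ is Lipschitz and nondecreasing with $Y(0)=0$. Then $W\ge\psi(X)$ on $[0,t]$. If also $b\ge0$ and $\dot Y=0$ almost everywhere on $\{W>b\}$, then $W\le\psi(X)+b$ on $[0,t]$.*

PROOF. Fix $s\le t$ and put $L=\psi(X)(s)-X(s)\ge0$. For $u\le s$ we have $Y(s)\ge Y(u)\ge\max(-X(u),0)$, so $Y(s)\ge L$. For the second claim, if $u\le s$ and $Y(u)>L+b$, then $W(u)>b$. The barrier principle on $[0,s]$ gives $Y(s)\le L+b$. □

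LEMMA 3. *Under every asymptotically efficient policy, $(\widehat\xi^r,\widehat X^r)\Rightarrow(\xi^*,X^*)$, where*
$$\xi^*(t)=\sum_jN_j^*(\mu_jx_j^*t),\qquad X^*(t)=y^*\cdot\xi^*(t)+\theta t.$$
*Thus $X^*$ is a Brownian motion starting at $0$, with drift $\theta$ and variance parameter $\sigma^2$.*

PROOF. The functions $t\mapsto T_j^r(r^2t)/r^2$ are $1$-Lipschitz, so (4.2) holds uniformly on compact sets. Now (2.2), (2.3), Assumption 3 and the random time change lemma [Billingsley (1999), Section 14] give $\widehat\xi^r\Rightarrow\xi^*$. Finally, $\widehat X^r(t)=y^r\cdot\widehat\xi^r(t)+r(\rho^r-1)t$, and $y^r\to y^*$. □

(The processing time term of the variance appears to be misprinted in Lemma 3 of Dai and Lin (2008). For a single queue with rate $\mu$, formula (4.3) gives the classical value $(\sigma_1^2+\sigma_2^2)/\mu$.)

Put $W^*=\psi(X^*)$. By Lemmas 2 and 3, every asymptotically efficient policy $\pi$ satisfies
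$$\widehat W_\pi^r(t)\ge\psi(\widehat X_\pi^r)(t)\ \text{ for large }r,\qquad \psi(\widehat X_\pi^r)(t)\Rightarrow W^*(t).\tag{5.2}$$
The next theorem says that maximum pressure policies attain this lower bound. It comprises Theorems 4 and 5 of Dai and Lin (2008).

THEOREM 4. *Under a maximum pressure policy with parameter $\alpha$,*
$$(\widehat W^r,\widehat Z^r)\Rightarrow(W^*,\zeta W^*),$$
*and $\|\widehat Z^r-\zeta\widehat W^r\|_t\to0$ in probability for each $t\ge0$.*

PROOF OF THEOREMS 2 AND 3. By Theorem 4 and the portmanteau theorem, the left side of (4.4) is at most $\mathbb P(W^*(t)\ge w)$. By (5.2), the right side is at least $\mathbb P(W^*(t)>w)$. So (4.4) holds unless $w$ is an atom of $W^*(t)$.

Now let $\alpha=h$, so that $H^r=\|\widehat Z^r\|^2$. Since $\|\zeta\|^2=1/\kappa$, Theorem 4 gives $H^r_{\pi^*}(t)\Rightarrow W^*(t)^2/\kappa$. Under $\pi$, the Cauchy–Schwarz inequality and (5.2) give
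$$H_\pi^r(t)\ge\frac{\widehat W_\pi^r(t)^2}{\sum_i(y_i^r)^2/h_i}\ge\frac{\psi(\widehat X_\pi^r)(t)^2}{\sum_i(y_i^r)^2/h_i}\Rightarrow\frac{W^*(t)^2}{\kappa}.$$
So (4.5) holds unless $\sqrt{\kappa w}$ is an atom of $W^*(t)$.

If $\sigma>0$, then $W^*(t)$ has the law of $\max_{s\le t}X^*(s)$, which has no atoms [Harrison (1985), Chapter 1]. If $\sigma=0$, then $W^*(t)=\max(\theta t,0)$. □

We derive Theorem 4 from the following deterministic estimate.

THEOREM 5 (Pathwise state space collapse). *Consider a maximum pressure policy with parameter $\alpha$. There are constants $C$ and $r_0$ such that*
$$\|Z^r-\zeta\psi(X^r)\|_t\le C\bigl(1+\|\xi^r-g\|_t+\eta_r\|X^r\|_t\bigr)\tag{5.3}$$
*for every $r\ge r_0$, every sample path, every $t\ge0$ and every $\delta$-Lipschitz function $g:[0,t]\to\mathbb R^{\mathbf I}$ with $g(0)=0$.*

**6. Pathwise state space collapse.** We first show that the restriction to feasible allocations costs little pressure.

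LEMMA 4. *Under a maximum pressure policy, at every time $s$,*
$$\langle Z^r(s),Ra^r(s)\rangle\ge\max_{a\in\mathcal A}\langle Z^r(s),Ra\rangle-C\bigl(1+\eta_r\|Z^r(s)\|\bigr).$$

PROOF. Let $q=Z^r(s)$ and $\tilde q_i=\max(q_i-\mathbf J,0)$. Apply the EAA condition to the vector $(\alpha_i\tilde q_i)_i$. It gives an $\tilde a\in\mathcal E$ that maximizes $\langle\tilde q,Ra\rangle$ over $\mathcal E$, hence over $\mathcal A$, and uses only buffers with $q_i>\mathbf J$. Since $\|q-\tilde q\|\le C$,
$$\langle q,R\tilde a\rangle\ge\max_{a\in\mathcal A}\langle q,Ra\rangle-C.$$
By (2.1), $\tilde a$ is feasible, so $\langle q,R^ra^r(s)\rangle\ge\langle q,R^r\tilde a\rangle$. Replacing $R^r$ by $R$ changes each side by at most $C\eta_r\|q\|$. □

By (4.3), $y^*\cdot\zeta=1$ and $\langle\zeta,v\rangle=y^*\cdot v/\kappa$ for all $v$. Therefore
$$q^\perp=q-(y^*\cdot q)\zeta$$
is the orthogonal projection of $q$, for $\langle\cdot,\cdot\rangle$, onto the hyperplane $\{v:y^*\cdot v=0\}$. We have
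$$\langle q,Ra\rangle=\langle q^\perp,Ra\rangle-\kappa^{-1}(y^*\cdot q)\lambda(a),\qquad \max_{a\in\mathcal A}\langle q,Ra\rangle\ge3\delta\|q^\perp\|.\tag{6.1}$$
The identity follows from the definitions. The inequality follows from Lemma 1(c) with $v=3\delta q^\perp/\|q^\perp\|$, or with $v=0$ if $q^\perp=0$.

PROOF OF THEOREM 5. Let $r$ be large, and drop it from $Z,W,X,Y,T,\xi$ and $a$. Define the finite number
$$\Delta=1+\|\xi-g\|_t+\eta_r\|Z\|_t.$$
Lemma 4 and (6.1) show that, throughout $[0,t]$,
$$3\delta\|Z^\perp\|+\kappa^{-1}(y^*\cdot Z)\,\lambda(a)\le\langle Z^\perp,Ra\rangle+C\Delta.\tag{6.2}$$
Both terms on the left are nonnegative. We use them in turn.

*Step 1: the distance to the ray.* Let $f=(g-R^rT)^\perp$. This function is Lipschitz and $f(0)=0$. By (2.2), $Z^\perp-f=(\xi-g)^\perp$, so $\|Z^\perp-f\|_t\le\Delta$. Keeping only the first term in (6.2) and replacing $Z^\perp$ by $f$, we get
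$$\langle f,Ra\rangle\ge3\delta\|f\|-C\Delta.$$
We have $\|\dot g\|\le\delta$, and $\|(R-R^r)a\|\le\delta$ for large $r$. Since $f=f^\perp$, almost everywhere
$$\frac12\frac d{ds}\|f\|^2=\langle f,\dot g\rangle+\langle f,(R-R^r)a\rangle-\langle f,Ra\rangle\le-\delta\|f\|+C\Delta.$$
The barrier principle, applied to $\|f\|^2$, gives $\|f\|_t\le C\Delta/\delta$. Hence
$$\|Z^\perp\|_t\le C\Delta.\tag{6.3}$$

*Step 2: the position on the ray.* By (6.3), the right side of (6.2) is at most $C\Delta$. Hence $(y^*\cdot Z)\lambda(a)\le C\Delta$. The allocation $a$ lies in the finite set $\mathcal E$, on which the positive values of $\lambda$ are bounded away from zero. So $y^*\cdot Z\le C\Delta$ whenever $\lambda(a)>0$. By Lemma 1(a),
$$\|W-y^*\cdot Z\|_t\le C\eta_r\|Z\|_t\le C\Delta.\tag{6.4}$$
With Lemma 1(b), this shows that $W\le C\Delta$ whenever $\lambda^r(a)>0$. Since $\dot Y=\lambda^r(a)$ almost everywhere, Lemma 2 gives
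$$\|W-\psi(X)\|_t\le C\Delta.\tag{6.5}$$

*Step 3: removing $Z$ from the bound.* Let $D=\|Z-\zeta\psi(X)\|_t$. We have
$$Z-\zeta\psi(X)=Z^\perp+\zeta\,(y^*\cdot Z-W)+\zeta\,(W-\psi(X)),$$
so (6.3)–(6.5) give $D\le C\Delta$. Also $\|Z\|_t\le D+2\|\zeta\|\,\|X\|_t$. Therefore
$$D\le C\bigl(1+\|\xi-g\|_t+\eta_r\|X\|_t\bigr)+C\eta_rD.$$
For large $r$ we have $C\eta_r\le1/2$, and (5.3) follows. □

**7. Efficiency and the heavy traffic limit.** We prove Theorem 1 first, so that Lemma 3 applies to maximum pressure policies.

PROOF OF THEOREM 1. Since $Rx^*=0$, the maximum in Lemma 4 is nonnegative. Thus, for large $r$ and almost every time,
$$\frac12\frac d{ds}\|R^rT^r\|^2=\langle\xi^r-Z^r,R^ra^r\rangle\le C\bigl(1+\|\xi^r\|+\eta_r\|Z^r\|\bigr).$$
Moreover, $\|Z^r(s)\|\le\|\xi^r(s)\|+Cs$. Fix $t>0$, and put $\tau=r^2t$ and $\bar a^r=T^r(\tau)/\tau\in\mathcal A$. Integrating over $[0,\tau]$ and dividing by $\tau^2$ gives
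$$\|R^r\bar a^r\|^2\le C\Bigl(\frac{1+\|\xi^r\|_\tau}{\tau}+\eta_r\Bigr).$$
By (2.2), $\|\xi^r\|_\tau\le\|Z^r(0)\|+\sum_j\|N_j\|_{C\tau}$. The strong law in (2.3) now shows that $R\bar a^r\to0$ in the same mode as $Z^r(0)/r^2\to0$. In the almost sure case the null set does not depend on $t$. By (4.1) and compactness, $\|Ra\|$ is bounded away from zero on $\mathcal A$ outside any neighborhood of $x^*$. Hence $\bar a^r\to x^*$ in the same mode. □

PROOF OF THEOREM 4. Fix $t$, extend $\xi^r$ by zero to negative times, and let
$$\omega_r=\sup\bigl\{\|\widehat\xi^r(s)-\widehat\xi^r(u)\|:\ 0\le s\le t,\ \ s-1/r\le u\le s\bigr\}.$$
By Theorem 1 and Lemma 3, $\widehat\xi^r$ converges in distribution to a continuous process starting at $0$. Hence $\omega_r\to0$ in probability. On $[0,r^2t]$, consider the moving average
$$g(s)=\frac1r\int_{s-r}^s\xi^r(u)\,du.$$
It satisfies $g(0)=0$ and $\|\xi^r-g\|_{r^2t}\le r\omega_r$. It is $\omega_r$-Lipschitz, because $\dot g(s)=(\xi^r(s)-\xi^r(s-r))/r$ almost everywhere. On the event $\{\omega_r\le\delta\}$, whose probability tends to one, we apply Theorem 5 on $[0,r^2t]$ and divide by $r$:
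$$\|\widehat Z^r-\zeta\psi(\widehat X^r)\|_t\le C\bigl(r^{-1}+\omega_r+\eta_r\|\widehat X^r\|_t\bigr).$$
The right side tends to zero in probability, since $\widehat X^r\Rightarrow X^*$. Both assertions now follow from $\psi(\widehat X^r)\Rightarrow W^*$, $\widehat W^r=y^r\cdot\widehat Z^r$ and $y^r\to y^*$, with $y^*\cdot\zeta=1$. □

## APPENDIX A: THE OPTIMAL BASIS OF THE STATIC PLANNING PROBLEM

Consider a linear program and its dual,
$$\min\{c\cdot\chi:\ M\chi=b,\ \chi\ge0\},\qquad \max\{b\cdot p:\ c-M'p\ge0\}.$$
We use two classical facts. A feasible pair $(\chi,p)$ is optimal if and only if it is *complementary*, that is, $(c-M'p)\cdot\chi=0$. If an optimal solution exists, then some optimal pair is *strictly complementary*: for each index $n$, exactly one of $\chi_n$ and $(c-M'p)_n$ is positive [Goldman and Tucker (1956)].

PROOF OF LEMMA 1. Write (3.1) for the limit network in this form, with $\chi=(x,s,\rho)\ge0$, $c\cdot\chi=\rho$, $b=(0,\mathbf 1,0)$ and
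$$M\chi=\Bigl(Rx,\ \bigl((Ax)_k\bigr)_{k\in\mathcal K_I},\ \bigl(\rho-(Ax)_k-s_k\bigr)_{k\in\mathcal K_S}\Bigr).$$
By Assumption 1, there is a unique optimal solution $\chi^*$. With $p=(y,z)$, the dual is (3.2) with the equality relaxed to $\sum_{k\in\mathcal K_S}z_k\le1$. Since $\rho^*>0$, complementarity forces equality at every optimum. So $p^*=(y^*,z^*)$ is the unique dual optimum, and $(\chi^*,p^*)$ must be strictly complementary.

Let $\beta$ be the support of $\chi^*$, which contains the index of $\rho$. Then $\bar c=c-M'p^*$ is zero on $\beta$ and positive off $\beta$. Let $M_\beta$ consist of the columns of $M$ indexed by $\beta$. If $M_\beta d=0$, then adding a small multiple of $d$ to $\chi^*_\beta$ preserves feasibility and complementarity, so $d=0$ by uniqueness. If $M_\beta'd=0$, the same argument applied to $p^*$ gives $d=0$. Thus $M_\beta$ is square and invertible.

(a) Let $M^r$ be $M$ with $R^r$ in place of $R$. For large $r$, the matrix $M^r_\beta$ is invertible, and its inverse is within $C\eta_r$ of $M_\beta^{-1}$. Let $\chi^r$ be the solution of $M^r\chi^r=b$ supported in $\beta$, and let $p^r$ solve $(M_\beta^r)'p^r=c_\beta$. These vectors are within $C\eta_r$ of $\chi^*$ and $p^*$. Hence, for large $r$, we have $\chi^r\ge0$, and $\bar c^r=c-(M^r)'p^r$ is zero on $\beta$ and positive off $\beta$.

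The pair $(\chi^r,p^r)$ is therefore optimal. Because $\beta$ contains the index of $\rho$, $p^r$ satisfies the equality in (3.2). Thus $p^r=(y^r,z^r)$ and $b\cdot p^r=\rho^r$, and the bound in (a) follows.

If $y^*$ were zero, we could multiply the constraints (3.2) of the input activities by $x_j^*$ and add them to get $0\le-\sum_{k\in\mathcal K_I}z_k^*=-1$. So $y^*\neq0$.

(b) For $a\in\mathcal A$, let $\chi(a)=\bigl(a,(1-(Aa)_k)_{k\in\mathcal K_S},1\bigr)\ge0$. Then $M^r\chi(a)=b+(R^ra,0,0)$, so
$$\bar c^r\cdot\chi(a)=1-\rho^r-y^r\cdot R^ra=\lambda^r(a).$$
In the same way, $\bar c\cdot\chi(a)=\lambda(a)$. Both quantities are nonnegative, and each vanishes exactly when $\chi(a)$ is supported in $\beta$.

(c) Let $\chi=(x,s,\rho)$ be the solution of $M\chi=b+(v,0,0)$ supported in $\beta$. For all small $v$ it is close to $\chi^*$, hence nonnegative. Moreover, $0=\bar c\cdot\chi=\rho-1-y^*\cdot v$. If $y^*\cdot v=0$, then $\rho=1$, so $x\in\mathcal A$ and $Rx=v$. □

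## APPENDIX B: NECESSITY OF THE TWO PROVISOS

This appendix is not used in the proofs. Consider two queues in series with deterministic interarrival and service times. The service rates are $2$ and $1$, and the arrival rate is $1+r^{-1}-3r^{-2}\in[1,13/12]$ for $r\ge3$. Assumptions 1 and 2 and the EAA condition hold, with $y^r=y^*=(1,1)$, $\theta=1$ and $\sigma=0$. Take $\alpha=h=(1,20)$, so that $\zeta=(20/21,1/21)$. Under maximum pressure, server 1 idles whenever $Z_1<20Z_2$.

*The exceptional level in Theorems 2 and 3.* Start the network empty. There are $r^2+r-3$ arrivals by time $r^2$. At most $13$ jobs arrive by time $12$, so under maximum pressure the two servers never work simultaneously in $[0,12]$. The busy time of server 2 is at most twice that of server 1, so server 2 idles for at least $4$ time units. Hence $W^r(r^2)\ge r+1$ for $r\ge4$. This gives $\widehat W^r(1)>1$ and $H^r(1)>1/\kappa$.

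Let $\pi$ be nonidling, except that server 1 pauses during $[r^2-\zeta_1r,r^2]$. This policy is asymptotically efficient. Buffer 2 holds $r+O(1)$ jobs when the pause begins. So, for large $r$, server 2 works without interruption from a time in $(1,3/2]$ until time $r^2$. Then $W^r(r^2)=r-1$ and $Z^r(r^2)^\perp=O(1)$. For large $r$ it follows that $\widehat W^r(1)<1$ and
$$r^2H^r(1)=(r-1)^2/\kappa+O(1)<r^2/\kappa.$$
Thus, at $t=1$, inequality (4.4) fails for $w=1$ and inequality (4.5) fails for $w=1/\kappa$.

*Almost sure efficiency.* In the same network, let $Z^r(0)=(0,r^3)$ with probability $1/r$ and $Z^r(0)=0$ otherwise, independently over $r$. Assumption 3 holds. By the second Borel–Cantelli lemma, almost surely there are infinitely many $r$ for which the maximum pressure policy keeps server 1 idle throughout $[0,r^2]$. The nominal level of that server is $1/2$, so (4.2) does not hold almost surely.
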